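\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{repthm}[1]%
 {\renewcommand{\reptitle}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\red}{/\!/}

\title[Singular reduction of $T^*G$ and the Poincar\'e lemma]
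{Quantization commutes with singular reduction for cotangent bundles of
compact Lie groups: a proof by the Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boeijink, Landsman and van Suijlekom proved that Dolbeault--Dirac quantization
commutes with reduction for the conjugation action of a compact connected Lie
group $G$ on $T^*G$: both orders lead to the Hilbert space $L^2(\T)^W$. We give
a short proof of this theorem, for every such $G$ and with the same isomorphisms.

On each Peter--Weyl component, the twisted Dolbeault complex of $T^*G$ is the
de Rham complex of the vector space $\g$, with a Gaussian weight. The classical
Poincar\'e homotopy preserves square-integrability for this weight, so the
harmonic forms correspond to the constants. This shows at once that the higher
harmonic forms vanish and that the quantization of $T^*G$ is $L^2(G)$. No
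curvature estimate or Bochner--Kodaira formula is needed. The singular strata
of the quotient are then removed by a cut-off function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A mechanical system with a gauge symmetry can be quantized in two orders. One
may impose the constraints, divide out the symmetry, and then quantize. One may
also quantize first and keep only the invariant states. For a Hamiltonian action
of a compact group $G$ on a symplectic manifold $M$ with momentum map $j$, the
first order gives a space $\Q(M\red G)$ attached to the quotient
$M\red G=j^{-1}(0)/G$, and the second gives $\Q(M)^G$. Guillemin and Sternberg
\cite{GS} showed that the two agree if $M$ is compact K\"ahler and $G$ acts
freely on $j^{-1}(0)$. Without freeness the quotient is a stratified space
\cite{SL}, and for compact $M$ the problem was solved by Meinrenken and
Sjamaar \cite{MS}.

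The conjugation action of a non-abelian group $G$ on $T^*G$ lies outside these
results, since the quotient is non-compact as well as singular. Its quantization
by holomorphic sections was studied in \cite{HRS}, and with half-forms by Hall
and Lewis \cite{HL}. Boeijink, Landsman and van Suijlekom \cite{BLS} quantized
both $T^*G$ and the principal stratum of $T^*G\red\Ad G$ by the kernel of a Dirac
operator, and proved that quantization commutes with reduction. Their proof,
which is the only one we know of, has three analytic parts.
\begin{itemize}
\item Harmonic forms of positive degree are excluded by a Kodaira vanishing
theorem for complete K\"ahler manifolds. This requires the completeness of
$T^*G$ and the semi-negativity of its canonical bundle. The latter comes from a
correspondence between invariant plurisubharmonic functions and convex
functions \cite{Bie}.
\item The remaining space of holomorphic sections is identified with $L^2(G)$ by
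a theorem of Hall \cite{Hal94}.
\item The singular strata are removed by a density theorem for Sobolev spaces.
\end{itemize}

We replace the first two parts by one observation. Write points of
$T^*G\cong G^\C$ as $z=xe^{iY}$. The matrix coefficients of $G$ extend to
holomorphic functions of $z$, so in a Fourier expansion in terms of these
extensions, $\db$ differentiates only the Fourier coefficients. These are
functions of $Y\in\g$, and $\db$ acts on them as the exterior derivative. Closed
forms on a vector space can be integrated along rays. All norms in the problem
change at most exponentially along a ray, whereas the prequantum line bundle
supplies a Gaussian, so the primitive is square-integrable. For the third part a
cut-off function suffices.

Several ingredients are borrowed. The statement, the definitions, and the plan of
comparing the principal stratum with $T^*\T$ by means of codimension two are
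those of \cite{BLS}. The description of the quotient is known \cite{HRS,BLS}.
Lemma~\ref{lem:metric} is a form of computations of Hall \cite{Hal97,Hal02}, and
in degree zero our Fourier expansion is the holomorphic Peter--Weyl theorem of
\cite{Hal94,Hue}. Passing between $\db$ and $d$ is a familiar device in the
presence of a torus action (see e.g.\ \cite{DHJQ}), and so is solving an
invariant complex one Fourier mode at a time (see e.g.\ \cite{JJNW}). That
harmonic forms for a Gaussian weight represent de Rham cohomology is the theme of
\cite{AS,BP}. The cut-off arguments are standard. Our contribution is the
vanishing argument of \S\ref{sct:unreduced}. Everything we need from the papers
just mentioned is proved below, except for the basic facts recalled next.

\subsection{Conventions}
Let $G$ be a compact connected Lie group of dimension $n$, with maximal torus
$\T$ and Weyl group $W$. Fix an $\Ad G$-invariant inner product
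$\langle\cdot,\cdot\rangle$ on $\g$ and extend it complex-bilinearly to $\g_\C$.
A bar denotes conjugation with respect to $\g$, and $|X|^2=\langle X,\ol X\rangle$.
Left trivialization and the polar decomposition $(x,Y)\mapsto z=xe^{iY}$ identify
\[
T^*G\cong G\times\g\cong G^\C,
\]
and every finite-dimensional representation of $G$ extends holomorphically to
$G^\C$ \cite{Hal94}. The \emph{standard K\"ahler structure} on $T^*G$ consists of
the complex structure $J$ of $G^\C$, the symplectic form $\omega=d\theta$, where
$\theta=\langle Y,x^{-1}dx\rangle$, and the metric $\omega(J\cdot,\cdot)$. The
Liouville measure is $\varepsilon=dx\,dY$, where $dx$ is the Haar probability
measure and $dY$ is a Lebesgue measure on $\g$. The prequantum line bundle $L$ is
the trivial hermitian line bundle with connection $d+2\pi i\theta$. All of this
is invariant under the action $z\mapsto h_1zh_2^{-1}$ of $G\times G$. We put
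\[
\phi=\pi|Y|^2.
\]
Forms of type $(0,q)$ carry the induced hermitian metric. Rescaling it by a
positive constant in each degree $q\geq1$ affects none of the arguments.

\subsection{Technical outline}
The following definition is the one used in \cite{BLS}.

\begin{dfn}
Let $M$ be a K\"ahler manifold with prequantum line bundle $L$. Consider
\[
D=\sqrt2\,\bigl(\db^L+(\db^L)^*\bigr)
\]
on smooth compactly supported $L$-valued $(0,\bullet)$-forms, the star denoting
the formal adjoint. Let $\ol D$ be its closure in $L^2$, and let $\ol D_+$ and
$\ol D_-$ be the restrictions of $\ol D$ to even and odd forms. The
\emph{Dolbeault--Dirac quantization} of $M$ is the Hilbert space
$\Q(M)=\ker\ol D_+$. The quantization of $T^*G\red\Ad G$ is that of its
principal stratum.
\end{dfn}

After computing the metric in \S\ref{sct:kahler}, we quantize $T^*G$ in
\S\ref{sct:unreduced}. Here $\mathcal HL^2$ denotes the space of
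square-integrable holomorphic functions.

\begin{repthm}{thm:unreduced}
On $T^*G$ one has $\ker\ol D_-=0$ and
$\Q(T^*G)=e^{-\phi}\,\mathcal HL^2(G^\C,e^{-2\phi}\varepsilon)$. This space is
canonically and $G\times G$-equivariantly isomorphic to $L^2(G)$.
\end{repthm}

In \S\ref{sct:reduced} we show that $\Q(T^*G\red\Ad G)\cong\Q(T^*\T)^W$ and
deduce the main theorem.

\begin{repthm}{thm:main}
There are canonical unitary isomorphisms
\[
\Q(T^*G)^{\Ad G}\cong L^2(\T)^W\cong\Q(T^*G\red\Ad G).
\]
\end{repthm}

Besides linear algebra and Young's convolution inequality, we use the standard
theory of compact Lie groups \cite{DK} (Peter--Weyl theory, maximal tori, and the
Weyl integration formula), the smoothness of weak solutions of elliptic
equations, and the Poincar\'e lemma.

\section{The K\"ahler structure in polar coordinates}\label{sct:kahler}

For $Y\in\g$, the operator $A=i\ad Y$ on $\g_\C$ is hermitian and satisfies
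$\ol A=-A$. Define a hermitian norm on $\g_\C$ by
\[
|X|_Y^2=2\int_0^1|e^{uA}X|^2\,du .
\]

\begin{lem}\label{lem:metric}
\begin{enumerate}
\item On $T^*G$ one has $\db^L=e^{-\phi}\,\db\,e^{\phi}$.
\item At each point $(x,Y)$, the map $v\mapsto dY(v)$ is an isometry from the
space of tangent vectors of type $(0,1)$ onto $(\g_\C,|\cdot|_Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
The Maurer--Cartan form $\kappa=z^{-1}dz$ is holomorphic, and at each point it
maps the vectors of type $(1,0)$ isomorphically onto $\g_\C$. The formula for the
derivative of the exponential map gives
\[
\kappa=e^{-A}(x^{-1}dx)+i\int_0^1e^{-uA}\,du\;dY,\qquad
\ol\kappa=e^{A}(x^{-1}dx)-i\int_0^1e^{uA}\,du\;dY .
\]
Since $\langle Y,AX\rangle=0$ for all $X$, the first identity yields
\begin{equation}\label{eq:theta}
\langle Y,\kappa\rangle=\theta+\tfrac i2\,d|Y|^2 .
\end{equation}
The left-hand side has type $(1,0)$. Hence $2\pi i\,\theta^{(0,1)}=\db\phi$,
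which is (1).

Eliminating $x^{-1}dx$ between the two identities, we obtain
\[
\ol\kappa-e^{2A}\kappa=-2iE\,dY,\qquad E=\int_0^1e^{2uA}\,du .
\]
Let $v$ have type $(0,1)$ and put $X=dY(v)$. Then $\kappa(v)=0$ and
$\ol\kappa(v)=-2iEX$, so $v\mapsto X$ is injective, and hence bijective. By
\eqref{eq:theta} we have $\omega=d\langle Y,\kappa\rangle$, and $d\kappa$ has type
$(2,0)$. Therefore
$\omega(v,\ol v)=\langle X,\kappa(\ol v)\rangle=2i\langle X,\ol{EX}\rangle$, and
\[
|v|^2=\omega(Jv,\ol v)=-i\,\omega(v,\ol v)=2\langle X,\ol{EX}\rangle=|X|_Y^2 .
\qedhere
\]
\end{proof}

We need only the behaviour of these norms along rays. Let $\xi\in\g$ be a unit
vector, let $r,s\geq0$, and let $a$ be the maximum of $\|\ad\xi\|$ over all unit
vectors. The group law for $t\mapsto e^{it\ad\xi}$ gives
\begin{equation}\label{eq:growth}
|X|_{r\xi}\leq e^{a|r-s|}\,|X|_{s\xi}.
\end{equation}
These hermitian operators fix $\xi$, so that
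\begin{equation}\label{eq:radial}
|\xi|_{r\xi}=\sqrt2,\qquad \sqrt2\,|\langle\xi,X\rangle|\leq|X|_{r\xi}.
\end{equation}
By Lemma~\ref{lem:metric}(2), the last inequality says that the form $\db|Y|$ is
bounded on $\{Y\neq0\}$.

\section{Quantization of the cotangent bundle}\label{sct:unreduced}

\subsection{From the Dolbeault complex to the de Rham complex}
Let $y_1,\dots,y_n$ be linear coordinates on $\g$. For $I=(i_1<\dots<i_q)$, put
$\zeta_I=\db y_{i_1}\wedge\dots\wedge\db y_{i_q}$. By Lemma~\ref{lem:metric}(2),
the $\zeta_I$ are a global frame for the $(0,q)$-forms on $T^*G$. They are
$\db$-closed and invariant under the left translations $l_h(x,Y)=(hx,Y)$.

Let $\rho$ run through the classes of irreducible unitary representations of
$G$, on spaces $V_\rho$ of dimension $d_\rho$. To a smooth $\End V_\rho$-valued
$q$-form $B=\sum_IB_I\,dy_I$ on $\g$ we assign the $L$-valued $(0,q)$-form
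\[
\Phi_\rho B=e^{-\phi}\sum_I\Tr\bigl(\rho(z)B_I(Y)\bigr)\,\zeta_I .
\]
For $b\in\End V_\rho\otimes\Lambda^q\g_\C^*$, let $\|b\|_Y$ be the norm of
$\rho(e^{iY})b$, computed with the Hilbert--Schmidt norm on the first factor and
the norm induced by $|\cdot|_Y$ on the second.

\begin{prp}\label{prp:fourier}
The map $\Phi_\rho$ is injective and satisfies $\db^L\Phi_\rho B=\Phi_\rho\,dB$
and
\begin{equation}\label{eq:norm}
\|\Phi_\rho B\|_{L^2}^2=\frac1{d_\rho}\int_\g\|B(Y)\|_Y^2\,e^{-2\pi|Y|^2}\,dY .
\end{equation}
Every smooth square-integrable $L$-valued $(0,\bullet)$-form $\alpha$ is an
orthogonal sum $\sum_{\rho,q}\Phi_\rho B_{\rho,q}$, where $B_{\rho,q}$ is a smooth
$q$-form. If $\db^L\alpha=0$, then each $B_{\rho,q}$ is closed.
\end{prp}

\begin{proof}
The first identity follows from Lemma~\ref{lem:metric}(1), since $\rho(z)$ is
holomorphic and $\db\zeta_I=0$. To prove \eqref{eq:norm}, fix $Y$ and expand
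$B(Y)$ in a basis of $\Lambda^q\g_\C^*$ that is orthonormal for $|\cdot|_Y$. Then
use Lemma~\ref{lem:metric}(2), the factorization $\rho(z)=\rho(x)\rho(e^{iY})$,
and the Schur relation $\int_G|\Tr(\rho(x)F)|^2\,dx=\Tr(F^*F)/d_\rho$.
Injectivity follows.

By the Peter--Weyl theorem, the operators
$P_\rho=d_\rho\int_G\ol{\Tr\rho(h)}\;l_h^*\,dh$ are mutually orthogonal
projections with sum $1$. They preserve smoothness and degree, and commute with
$\db^L$. As $l_h^*\zeta_I=\zeta_I$, the coefficient of $\zeta_I$ in
$P_\rho\alpha$ has the form $\Tr(\rho(x)F_I(Y))$ with $F_I$ smooth. So the
degree $q$ part of $P_\rho\alpha$ is $\Phi_\rho B_{\rho,q}$, where $B_{\rho,q}$
has the coefficients $e^{\phi}\rho(e^{-iY})F_I$. If $\db^L\alpha=0$, then
$\Phi_\rho\,dB_{\rho,q}=0$, and so $dB_{\rho,q}=0$.
\end{proof}

\subsection{The Poincar\'e lemma with a Gaussian weight}

\begin{prp}\label{prp:poincare}
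Let $q\geq1$, and let $B$ be a closed smooth $\End V_\rho$-valued $q$-form on $\g$
with $\Phi_\rho B\in L^2$. Then $B=dH$ for a smooth form $H$ with
$\Phi_\rho H\in L^2$.
\end{prp}

\begin{proof}
We take the usual primitive $H(Y)=\int_0^1t^{q-1}\,\iota_YB(tY)\,dt$, where
$\iota$ denotes contraction. For a unit vector $\xi$ and $r>0$ this reads
\[
H(r\xi)=\int_0^r(s/r)^{q-1}\,\iota_\xi B(s\xi)\,ds .
\]
By \eqref{eq:growth}, \eqref{eq:radial}, and
$\rho(e^{ir\xi})=\rho(e^{i(r-s)\xi})\rho(e^{is\xi})$, there is a constant $c$,
independent of $\xi$, such that
\begin{equation}\label{eq:key}
\|\iota_\xi b\|_{r\xi}\leq c\,e^{c(r-s)}\,\|b\|_{s\xi}\qquad(0\leq s\leq r).
\end{equation}
Put $\mu(r)=(1+r)^{(n-1)/2}e^{-\pi r^2}$. For $0\leq s\leq r$ we have
$(1+r)/(1+s)\leq e^{r-s}$ and $r^2-s^2\geq(r-s)^2$, so that
$\mu(r)\leq e^{n(r-s)-\pi(r-s)^2}\mu(s)$. Consequently,
\[
\mu(r)\|H(r\xi)\|_{r\xi}\leq\int_0^rk(r-s)\;\mu(s)\|B(s\xi)\|_{s\xi}\,ds,
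\qquad k(t)=c\,e^{(c+n)t-\pi t^2}.
\]
The function $k$ is integrable, and Young's inequality gives
\[
\int_0^\infty\mu(r)^2\|H(r\xi)\|_{r\xi}^2\,dr
\leq\|k\|_{L^1}^2\int_0^\infty\mu(s)^2\|B(s\xi)\|_{s\xi}^2\,ds .
\]
Now integrate over the unit sphere. The right-hand side becomes finite: for
$s\leq1$ because $B$ is continuous, and for $s\geq1$ by \eqref{eq:norm} in polar
coordinates, since there $(1+s)^{n-1}\leq(2s)^{n-1}$. Again by \eqref{eq:norm},
the left-hand side dominates a positive multiple of $\|\Phi_\rho H\|_{L^2}^2$.
\end{proof}

\subsection{The kernel of the Dolbeault--Dirac operator}
Write $R_\rho\subset L^2(G)$ for the space of matrix coefficients
$f(x)=\Tr(\rho(x)b)$, $b\in\End V_\rho$, and $f^\C$ for the holomorphic extension
of $f$. Then $e^{-\phi}f^\C=\Phi_\rho b$, with $b$ regarded as a constant $0$-form.

\begin{thm}\label{thm:unreduced}
On $T^*G$ one has $\ker\ol D_-=0$ and
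\[
\Q(T^*G)=e^{-\phi}\,\mathcal HL^2(G^\C,e^{-2\phi}\varepsilon).
\]
There is a unique unitary $C_G\colon L^2(G)\to\Q(T^*G)$ which on each $R_\rho$ is
a positive multiple of $f\mapsto e^{-\phi}f^\C$. It is equivariant under
$G\times G$, and under every automorphism of $G$ that preserves the inner product
on $\g$.
\end{thm}

\begin{proof}
Let $\alpha\in\ker\ol D$. It is smooth because $D$ is elliptic. Choose smooth
compactly supported forms $\alpha_m$ with $\alpha_m\to\alpha$ and $D\alpha_m\to0$
in $L^2$. Since $(\db^L)^2=0$,
\[
\|D\alpha_m\|^2=2\|\db^L\alpha_m\|^2+2\|(\db^L)^*\alpha_m\|^2,
\]
so both terms on the right tend to zero. In particular $\db^L\alpha=0$, and
$\alpha=\sum\Phi_\rho B_{\rho,q}$ with each $B_{\rho,q}$ closed. If $q\geq1$,
Propositions~\ref{prp:fourier} and~\ref{prp:poincare} give
$\Phi_\rho B_{\rho,q}=\db^L\beta$ with $\beta$ smooth and square-integrable. Hence
\[
\|\Phi_\rho B_{\rho,q}\|^2=\langle\db^L\beta,\alpha\rangle_{L^2}
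=\lim_m\langle\db^L\beta,\alpha_m\rangle_{L^2}
=\lim_m\langle\beta,(\db^L)^*\alpha_m\rangle_{L^2}=0 .
\]
Thus $\alpha$ is a holomorphic section of $L$, and $\alpha=\sum_\rho\Phi_\rho b_\rho$,
where the closed $0$-forms $b_\rho=B_{\rho,0}$ are constant.

Conversely, let $\psi$ be a square-integrable holomorphic section of $L$. Take
$\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put
$\chi_m=\chi(|Y|/m)$. Then $\chi_m\psi\to\psi$, and
$D(\chi_m\psi)=\sqrt2\,(\db\chi_m)\psi$ has norm $O(1/m)$ because $\db|Y|$ is
bounded. So $\psi\in\ker\ol D$. With Lemma~\ref{lem:metric}(1), this proves the
first sentence of the theorem.

The integral $\int_\g\rho(e^{2iY})e^{-2\pi|Y|^2}dY$ converges, since
$\|\rho(e^{2iY})\|$ grows at most exponentially. It is positive definite and
commutes with $\rho(G)$, so it is a scalar $\sigma_\rho>0$. For
$f(x)=\Tr(\rho(x)b)$, formula \eqref{eq:norm} now reads
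\[
\|e^{-\phi}f^\C\|_{L^2}^2=\frac{\sigma_\rho}{d_\rho}\Tr(b^*b)
=\sigma_\rho\|f\|_{L^2(G)}^2 .
\]
So these sections lie in $\Q(T^*G)$. They are orthogonal for different $\rho$,
and by the first paragraph their span is dense. Therefore
\[
C_Gf=\sigma_\rho^{-1/2}e^{-\phi}f^\C\qquad(f\in R_\rho)
\]
defines a unitary, and no other choice of positive constants does. The symmetries
in the statement act holomorphically on $G^\C$, preserve $\phi$, $dx$ and
$\varepsilon$, and permute the spaces $R_\rho$. By uniqueness they commute
with $C_G$.
\end{proof}

\begin{rmk}\label{rmk:hall}
Hall's unitary \cite[Theorem 10]{Hal94}, which is the one used in \cite{BLS}, is
also a positive multiple of holomorphic extension on each $R_\rho$. It is
therefore equal to $e^{\phi}C_G$.
\end{rmk}

\section{Quantization of the singular quotient}\label{sct:reduced}

\subsection{The principal stratum}
The group $G$ acts on $T^*G$ by $h(x,Y)=(hxh^{-1},\Ad_hY)$. Evaluating $\theta$ on
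the generators of this action gives the momentum map $j(x,Y)=\Ad_xY-Y$. The fixed
points of $\T$ form the submanifold $T^*\T=\T\times\ft\subset j^{-1}(0)$. The
K\"ahler structure and the line bundle of $T^*G$ restrict to the standard ones of
$T^*\T$, and $W$ preserves them. Put
\[
S=\bigcup_{w\in W\setminus\{1\}}\T^w\times\ft^w,\qquad U=T^*\T\setminus S,
\]
so that $U$ is the set on which $W$ acts freely. For $w\neq1$, the closed subgroup
$\T^w$ has Lie algebra $\ft^w\neq\ft$. Hence $S$ is a finite union of closed
submanifolds of codimension at least $2$, and $U$ is open, dense and connected.

\begin{lem}\label{lem:stratum}
The inclusion of $T^*\T$ in $j^{-1}(0)$ induces a homeomorphism
$T^*\T/W\cong T^*G\red\Ad G$, under which the principal stratum is $U/W$.
\end{lem}

\begin{proof}
If $j(x,Y)=0$, then $x$ lies in the centralizer $Z$ of $Y$. This group is
connected, being the centralizer of a torus, so $x$ lies in a maximal torus of
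$Z$. The Lie algebra of that torus contains $Y$, because $Y$ is central in the Lie
algebra of $Z$. Conjugating the torus into $\T$ moves $(x,Y)$ into $T^*\T$.

Suppose that $p$ and $hp$ both lie in $T^*\T$. Then $\T$ and $h^{-1}\T h$ are
maximal tori in the identity component $G_p^0$ of the stabilizer $G_p$. So there
is $h'\in G_p^0$ with $hh'\in N_G(\T)$, and $hp=hh'p\in Wp$. Thus
$T^*\T/W\to j^{-1}(0)/G$ is a continuous bijection. It is proper, since $|Y|$ is a
proper function on both spaces, and hence it is a homeomorphism.

If $p\in U$ and $h\in G_p$, the same argument gives
$hh'\in N_G(\T)\cap G_p=\T$. So $G_p$ is connected and has trivial Weyl group,
which means that $G_p=\T$. If $p\in S$, then $G_p\supsetneq\T$. Hence $U$ is
exactly the set of points with stabilizer $\T$, and the open, dense, connected
set $U/W$ is the stratum of orbit type $(\T)$.
\end{proof}

The reduced symplectic form on $U/W$ pulls back to $\omega|_U$, by its definition.
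The complex structure and the prequantum line bundle of the principal stratum are
likewise those that descend from $U$, as in \cite{BLS}.

\subsection{Quantization after reduction}
Let $D_\T$ and $D_U$ be the Dolbeault--Dirac operators of $T^*\T$ and $U$. Since
$S$ has measure zero, they act in the same Hilbert space.

\begin{prp}\label{prp:cutoff}
One has $\ol D_U=\ol D_\T$.
\end{prp}

\begin{proof}
Clearly $\ol D_U\subset\ol D_\T$, so it suffices to show that every smooth
compactly supported form $\alpha$ on $T^*\T$ lies in the domain of $\ol D_U$. On
the flat manifold $\T\times\ft$, mollify the indicator function of
$\{\operatorname{dist}(\cdot,S)\geq2\delta\}$ at scale $\delta$. This gives a smooth
function $0\leq\chi_\delta\leq1$ that vanishes near $S$, equals $1$ at distance
more than $3\delta$ from $S$, and satisfies $|d\chi_\delta|=O(\delta^{-1})$. Then
$\chi_\delta\alpha$ has compact support in $U$, and it tends to $\alpha$ in $L^2$
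as $\delta\to0$. In
\[
D_U(\chi_\delta\alpha)=\chi_\delta D_\T\alpha+[D_\T,\chi_\delta]\alpha,
\]
the last term is pointwise $O(\delta^{-1})$. Its support has volume
$O(\delta^2)$, because $S$ has codimension at least $2$. So
$D_U(\chi_\delta\alpha)$ is bounded in $L^2$, and converges weakly along a sequence
$\delta\to0$. The graph of $\ol D_U$ is a closed subspace and hence weakly closed.
The claim follows.
\end{proof}

\begin{thm}\label{thm:reduced}
On the principal stratum one has $\ker\ol D_-=0$, and there are canonical unitary
isomorphisms
\[
\Q(T^*G\red\Ad G)\cong\Q(T^*\T)^W\cong L^2(\T)^W .
\]
\end{thm}

\begin{proof}
Pull-back along the finite covering $U\to U/W$, multiplied by $|W|^{-1/2}$, is a
unitary map onto the $W$-invariant square-integrable forms on $U$. It preserves
degrees, identifies the smooth compactly supported forms on $U/W$ with the
invariant ones on $U$, and intertwines the Dolbeault--Dirac operators. If
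$\alpha\in\ker\ol D_U$ is invariant, then averaging over $W$ turns a sequence in
the domain of $D_U$ with $\alpha_m\to\alpha$ and $D_U\alpha_m\to0$ into an
invariant sequence with the same properties. So the kernel of $\ol D$ on $U/W$ is
identified with $(\ker\ol D_U)^W$, which equals $(\ker\ol D_\T)^W$ by
Proposition~\ref{prp:cutoff}. By Theorem~\ref{thm:unreduced} for the group $\T$,
this space is concentrated in degree zero and equals $C_\T\bigl(L^2(\T)^W\bigr)$.
\end{proof}

\subsection{Quantization commutes with reduction}

\begin{thm}\label{thm:main}
For every compact connected Lie group $G$ there are canonical unitary isomorphisms
\[
\Q(T^*G)^{\Ad G}\cong L^2(\T)^W\cong\Q(T^*G\red\Ad G).
\]
In other words, Dolbeault--Dirac quantization commutes with reduction.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:unreduced}, $C_G^{-1}$ maps $\Q(T^*G)^{\Ad G}$ unitarily onto
$L^2(G)^{\Ad G}$. Put $\Delta(t)=|\det(1-\Ad_t)|_{\g/\ft}|^{1/2}$ for $t\in\T$. By
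the Weyl integration formula \cite[\S3.14]{DK}, the map
$f\mapsto|W|^{-1/2}\Delta\cdot f|_\T$ on continuous class functions extends to a
unitary from $L^2(G)^{\Ad G}$ onto $L^2(\T)^W$. This gives the first isomorphism,
and Theorem~\ref{thm:reduced} gives the second.
\end{proof}

These isomorphisms depend only on $G$, $\T$ and the inner product on $\g$. By
Remark~\ref{rmk:hall}, they are the ones obtained in \cite[\S4.3]{BLS}.

\section{Discussion}

We end with three comments on the scope of the argument.
\begin{itemize}
\item On both sides the odd kernel vanishes, so the reading of quantization as an
index proposed in \cite{BLS} is retained. The semi-negativity of the canonical
bundle of $T^*G$, which is proved there and is of interest in itself, is neither
used nor reproved here.

\item Positivity of curvature plays no role in Theorem~\ref{thm:unreduced}. Keep
the holomorphic structure of $L$, but multiply its hermitian metric by a smooth
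positive $\Ad G$-invariant function $\nu(Y)$ whose logarithm is uniformly
Lipschitz along rays. This multiplies $\|\cdot\|_Y$ by $\nu(Y)^{1/2}$ and
preserves \eqref{eq:key}. So the same proof identifies $\ker\ol D$ with
$\mathcal HL^2(G^\C,e^{-2\phi}\nu\varepsilon)$, and $G\times G$-equivariantly with
$L^2(G)$. The half-form density, given on $\ft$ by the product of
$\sinh\gamma(Y)/\gamma(Y)$ over the positive real roots $\gamma$, is such a
function. It yields the spin quantization of $T^*G$ found in the note added in
proof to \cite{BLS}. Another example is $G=U(1)$ with $\nu(y)=e^{\lambda\cos y}$
and $\lambda>4\pi$. There the curvature changes sign, so Kodaira's argument does
not apply.

\item As in \cite{BLS}, the isomorphism in Theorem~\ref{thm:main} passes through
$L^2(\T)^W$ and is not given by restricting sections to $j^{-1}(0)$. For
half-form quantization and simply connected $G$, a geometrically defined map that
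is unitary up to a constant was constructed in \cite{HL}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AS} Z.~M. Ahmed and D.~W. Stroock, \emph{A Hodge theory for some
non-compact manifolds}, J. Differential Geom. \textbf{54} (2000), 177--225.

\bibitem{Bie} R.~Bielawski, \emph{K\"ahler metrics on $G^{\mathbb C}$},
J. Reine Angew. Math. \textbf{559} (2003), 123--136.

\bibitem{BLS} J.~Boeijink, K.~Landsman and W.~van Suijlekom, \emph{Quantization
commutes with singular reduction: cotangent bundles of compact Lie groups},
Rev. Math. Phys. \textbf{31} (2019), 1950016; arXiv:1508.06763.

\bibitem{BP} E.~Bueler and I.~Prokhorenkov, \emph{Hodge theory and cohomology with
compact supports}, arXiv:math/9804152.

\bibitem{DHJQ} F.~Deng, J.~Hu, W.~Jiang and X.~Qin, \emph{A bridge connecting
convex analysis and complex analysis and $L^2$-estimate of $d$ and
$\bar\partial$}, arXiv:2405.08559.

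\bibitem{DK} J.~J. Duistermaat and J.~A.~C. Kolk, \emph{Lie Groups}, Springer,
Berlin, 2000.

\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Geometric quantization and
multiplicities of group representations}, Invent. Math. \textbf{67} (1982),
515--538.

\bibitem{Hal94} B.~C. Hall, \emph{The Segal--Bargmann ``coherent state'' transform
for compact Lie groups}, J. Funct. Anal. \textbf{122} (1994), 103--151.

\bibitem{Hal97} B.~C. Hall, \emph{Phase space bounds for quantum mechanics on a
compact Lie group}, Comm. Math. Phys. \textbf{184} (1997), 233--250.

\bibitem{Hal02} B.~C. Hall, \emph{Geometric quantization and the generalized
Segal--Bargmann transform for Lie groups of compact type}, Comm. Math. Phys.
\textbf{226} (2002), 233--268.

\bibitem{HL} B.~C. Hall and B.~D. Lewis, \emph{A unitary ``quantization commutes
with reduction'' map for the adjoint action of a compact Lie group}, Q. J. Math.
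\textbf{69} (2018); arXiv:1709.08531.

\bibitem{Hue} J.~Huebschmann, \emph{Kirillov's character formula, the holomorphic
Peter--Weyl theorem, and the Blattner--Kostant--Sternberg pairing}, J. Geom. Phys.
\textbf{58} (2008), 833--848; arXiv:math/0610613.

\bibitem{HRS} J.~Huebschmann, G.~Rudolph and M.~Schmidt, \emph{A gauge model for
quantum mechanics on a stratified space}, Comm. Math. Phys. \textbf{286} (2009),
459--494.

\bibitem{JJNW} H.~Jacobowitz, M.~R. Jahnke, V.~Novelli and K.~Wehler,
\emph{Cohomology of CR structures on compact Lie groups}, arXiv:2606.12377.

\bibitem{MS} E.~Meinrenken and R.~Sjamaar, \emph{Singular reduction and
quantization}, Topology \textbf{38} (1999), 699--762.

\bibitem{SL} R.~Sjamaar and E.~Lerman, \emph{Stratified symplectic spaces and
reduction}, Ann. of Math. \textbf{134} (1991), 375--422.

\end{thebibliography}

\end{document}
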